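\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\PP}{\mathbb P}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{On the exponent in Beurling's approximation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Abstract}
Beurling asked how closely the counting function $N(x)$ of a system of generalized integers can follow $[x]$ if the system is not the ordinary one. In 2011 Olofsson obtained the error $\varepsilon\log x$. Recently Pavlenkov reached $O((\log x)^\beta)$ for some $\beta<1$, which disproves Beurling's uniqueness conjecture. We show that $\beta=0.928$ is admissible, for density $1$ and for every other positive density. The Riemann hypothesis gives $\beta=0.841$. The main ingredient is a separation lemma for the remainders of a greedy construction. The optimal exponent is not determined here.

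\subsection{Notation}
\begin{itemize}
\item $\PP$ is the set of ordinary primes. The letters $p$ and $r$ denote elements of $\PP$. The symbols $\varphi$, $\omega$, $\psi$ and $[x]$ have their usual meaning.
\item A \emph{system} $\cP$ is an unbounded non-decreasing sequence of real numbers greater than $1$, called generalized primes. $N_\cP(x)$ counts, with multiplicity, their products that are at most $x$. The empty product is included.
\item A set of real numbers is \emph{$H$-separated} if distinct elements differ by at least $H$.
\item $\theta$ is a fixed number in $(0,\frac12)$, and $X$ is always sufficiently large. The constants in $O$, $\ll$ and $\asymp$ may depend on the fixed exponents.
\end{itemize}
We use the following functions throughout:
\[
\ell(z)=\log(1+z^{-1/2}),\qquad w(z)=z^{3/2}+z\qquad(z>0).
\]
The function $\ell$ is a decreasing bijection of $(0,\infty)$, and $\ell'=-1/(2w)$. For $0<x<n$ we define $t(x,n)$ and $\Phi(x,n)$ by
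\[
t(x,n)=\ell(x)-\ell(n)=\ell(\Phi(x,n)).
\]
Finally, put
\[
H=X^\theta,\qquad I_x=(x+H,\,x+4H],\qquad g=3-2\theta,
\]
\[
\kappa(\theta)=\min\Big\{\frac{\theta}{2-2\theta},\ \frac{\theta+1/3}{3-2\theta}\Big\}.
\]

\subsection{Introduction to the problem}
Generalized primes were introduced by Beurling \cite{Beu}, who wanted to know how much regularity of $N_\cP$ the prime number theorem requires. At the other extreme, $N_\cP(x)=[x]$ forces $\cP=\PP$. Beurling's approximation problem asks how small
\begin{equation}\label{err}
|N_\cP(x)-[x]|
\end{equation}
can be when $\cP\ne\PP$. His uniqueness conjecture asserts that \eqref{err} cannot be $o(\log x)$.

Olofsson \cite{Olo} constructed systems with error at most $\varepsilon\log x$, for any $\varepsilon>0$, and conjectured that nothing better is possible. Pavlenkov \cite{Pav1} showed that the conjecture is false if the gaps between consecutive primes are $O(p^\theta)$ for some $\theta<\frac12$. That hypothesis is not known even under the Riemann hypothesis, but he then gave an unconditional counterexample \cite[Theorem 2.1]{Pav2}.

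\begin{center}
\begin{tabular}{|llll|}
\multicolumn{4}{c}{\textbf{Table 1. Earlier bounds for \eqref{err}}}\\\hline
Bound & Year & Author & Reference\\\hline
$\varepsilon\log x$ & 2011 & Olofsson & \cite{Olo}\\
$o(\log x)$, assuming short prime gaps & 2026 & Pavlenkov & \cite{Pav1}\\
$O((\log x)^\beta)$ for some $\beta<1$ & 2026 & Pavlenkov & \cite{Pav2}\\\hline
\end{tabular}
\end{center}

The question is now how small $\beta$ can be. Its connection with primes in short intervals is as follows.

Replacing a prime $p$ by $\sqrt p$ adds $\ell(p)$ to the logarithm of the density, and at most doubles the bound for the remainder. Suppose that the logarithm of the density is still too small by $\ell(x)$. We then call $x$ the \emph{target}. Using a prime $p>x$ leaves the new target $\Phi(x,p)$. If $p-x\asymp x^\theta$, this has size $x^g$. Repeating the step indefinitely leads to the exponent
\[
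\beta=\frac{\log 2}{\log(3-2\theta)}.
\]

For $\theta<\frac12$ we cannot show that a given target has a prime so close to it. We can only bound the number of targets that fail. So one carries along more targets than can possibly fail. Matom\"aki \cite{Mat} used a selection of this kind for prime-representing functions; see also J\"arviniemi \cite{Jarv}.

A single target has about $X^{\theta/(3-2\theta)}$ successors, where $X$ is the size of the successors. We use the successors of many targets together, and prove that they remain well separated. This raises the exponent $\theta/(3-2\theta)$ to $\kappa(\theta)$. At $\theta=\frac49$ it goes from $\frac4{19}$ to $\frac7{19}$.

\subsection{Summary of the results}
\begin{theorem}\label{main}
Let
\[
\beta=\frac{\log2}{\log(19/9)}=0.9276\ldots
\]
\begin{enumerate}
\item[(i)] For every $\varepsilon>0$ there is a system $\cP\ne\PP$ with
\[
|N_\cP(x)-[x]|\le\varepsilon(\log x)^\beta\qquad\text{for all }x\ge1.
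\]
\item[(ii)] For every $a>0$ there is a system $\cP\ne\PP$ with
\[
N_\cP(x)=ax+O_a\big((\log x)^\beta\big)\qquad(x\ge2).
\]
\end{enumerate}
In both cases the generalized primes are multiplicatively independent.
\end{theorem}

\begin{theorem}\label{mainRH}
Under the Riemann hypothesis, the assertions of Theorem \ref{main} hold for every
\[
\beta>\frac{\log 2}{\log\big((5+\sqrt{17})/4\big)}=0.8406\ldots
\]
\end{theorem}

\subsection{Comments on this paper}
Section \ref{tools} collects the tools. Section \ref{sep} contains the separation lemma, which is the new part of the argument. The theorems are proved in Section \ref{proofs}, and Section \ref{unused} describes possible refinements.

Our contribution is quantitative. The disproof of the uniqueness conjecture is due to Pavlenkov, and we claim no novelty for the square root substitution. The comparison with \cite{Pav2} refers to the theorem as stated there; we have not extracted a numerical exponent from its proof.

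For orientation, following one target at a time and using J\"arviniemi's computer-assisted sieve estimate for $\theta=0.45$ leads to $\beta=0.9342\ldots$. Under the Riemann hypothesis that approach stops at $\beta=0.8862\ldots$.

Apart from the quoted estimates for zeros of $\zeta(s)$, every calculation below can be checked by hand.

\section{Tools}\label{tools}

\subsection{Replacing primes by their square roots}
\begin{lemma}\label{count}
Let $Q$ be a squarefree positive integer. Let $p_0<p_1<\cdots$ be primes not dividing $Q$ with $\sum p_j^{-1/2}<\infty$. Form $\cP$ from $\PP$ by deleting the prime factors of $Q$ and replacing each $p_j$ by $\sqrt{p_j}$. Put
\[
a=\frac{\varphi(Q)}{Q}\exp\Big(\sum_{j\ge0}\ell(p_j)\Big),\qquad J=J(x)=\#\{j:\ p_j\le x^2\}.
\]
Then the elements of $\cP$ are multiplicatively independent, and for $x\ge1$
\[
|N_\cP(x)-ax|\le 2^{\omega(Q)+J}+ax\sum_{j\ge J}p_j^{-1/2}.
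\]
\end{lemma}

\begin{proof}
The squares of the elements of $\cP$ are powers of distinct primes, which gives the independence.

Each generalized integer is uniquely of the form $dm$, where $d$ is a product of distinct numbers $\sqrt{p_j}$ and $m$ is a positive integer coprime to $Q$. If $dm\le x$, then only indices $j<J$ occur in $d$. For every $y>0$, the number of $m\le y$ differs from $y\varphi(Q)/Q$ by at most $2^{\omega(Q)}$. Summing over the $2^J$ choices of $d$, we find
\[
\Big|N_\cP(x)-ax\exp\Big(-\sum_{j\ge J}\ell(p_j)\Big)\Big|\le2^{\omega(Q)+J}.
\]
Now use $0\le1-e^{-s}\le s$ for $s\ge0$, and $\ell(p)\le p^{-1/2}$.
\end{proof}

\subsection{Exceptional intervals (\cite{GT})}
Let
\[
E(X)=\big\{z\in[X,2X]:\ |\psi(z+z^\theta)-\psi(z)-z^\theta|\ge\tfrac12z^\theta\big\}.
\]
Let $\mu(\theta)$ be the infimum of the $\xi$ for which $E(X)$ has measure $O(X^\xi)$. This is at most the quantity of the same name in \cite{GT}.

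Consider the zeros of $\zeta(s)$ with real part at least $\sigma$ and ordinate in $[-T,T]$. Let $N(\sigma,T)$ be their number. Let $N^*(\sigma,T)$ be the number of quadruples of them whose ordinates satisfy $|\gamma_1+\gamma_2-\gamma_3-\gamma_4|\le1$. Denote by $\nu(\sigma)$ and $\nu^*(\sigma)$ the least exponents with
\[
N(\sigma,T)\le T^{\nu(\sigma)+o(1)},\qquad N^*(\sigma,T)\le T^{\nu^*(\sigma)+o(1)}.
\]
Both are non-increasing in $\sigma$. In the notation of \cite{GT}, $\nu=(1-\sigma)A$ and $\nu^*=(1-\sigma)A^*$.

The next lemma comes from the explicit formula, by a method going back to Heath-Brown.

\begin{lemma}[Theorem 1.3 of \cite{GT}]\label{GTlemma}
Put
\[
\mu_2(\sigma)=(1-\theta)\nu(\sigma)+2\sigma-1,\qquad
\mu_4(\sigma)=(1-\theta)\nu^*(\sigma)+4\sigma-3.
\]
For every $\varepsilon>0$,
\[
\mu(\theta)\le\sup\Big\{\min(\mu_2(\sigma),\mu_4(\sigma)):\ 0\le\sigma<1,\ \
\frac{\nu(\sigma)}{1-\sigma}\ge\frac1{1-\theta}-\varepsilon\Big\}.
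\]
\end{lemma}

\begin{lemma}\label{mu}
We have $\mu(\frac49)\le\frac{17}{21}$. Under the Riemann hypothesis, $\mu(\theta)\le1-\theta$.
\end{lemma}

\begin{proof}
Under the Riemann hypothesis only $\sigma\le\frac12$ occurs in Lemma \ref{GTlemma}, and there $\mu_2\le1-\theta$. This case is also in \cite{BP}.

Now let $\theta=\frac49$, so that $1/(1-\theta)=\frac95$. For $\sigma\ge\frac45$ we have $\nu(\sigma)/(1-\sigma)\le3/(2\sigma)$, by a theorem of Ivi\'c (see \cite[Table 1]{GT}). Hence only $\sigma\le\frac56+O(\varepsilon)$ occurs.

For $\sigma\le\frac56$ we use Table 2. Its second line is Ingham's estimate and its third is due to Guth and Maynard \cite{GM}. The bounds for $\nu^*$ are due to Tao, Trudgian and Yang \cite{TTY}. All are listed in \cite[Tables 1 and 2]{GT}. The two constant bounds follow by monotonicity from the values of
\[
\frac{5(18-19\sigma)}{2(5\sigma+3)}\ \text{ at }\sigma=0.76,\qquad
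\frac{5(18-19\sigma)}{2(13\sigma-3)}\ \text{ at }\sigma=0.77.
\]

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|lll|}
\multicolumn{3}{c}{\textbf{Table 2. The case $\theta=4/9$}}\\\hline
Range of $\sigma$ & Input & Consequence\\\hline
$[0,\,0.5]$ & $\nu\le1$ & $\mu_2\le5/9$\\
$[0.5,\,0.7]$ & $\nu\le3(1-\sigma)/(2-\sigma)$ & $\mu_2\le51/65$\\
$[0.7,\,0.75]$ & $\nu\le15(1-\sigma)/(3+5\sigma)$ & $\mu_2\le131/162$\\
$[0.75,\,0.76]$ & $\nu^*\le5(18-19\sigma)/(10\sigma+6)$ & $\mu_4\le0.772$\\
$[0.76,\,0.77]$ & $\nu^*\le1.309$ & $\mu_4\le0.808$\\
$[0.77,\,0.78]$ & $\nu^*\le1.202$ & $\mu_4\le0.788$\\
$[0.78,\,5/6]$ & $\nu^*\le4(10-9\sigma)/(20\sigma-5)$ & $\mu_4\le17/21$\\\hline
\end{tabular}
\end{center}

Each input is convex on its range, so the last column is obtained by evaluating at the two endpoints. Its largest entry is $17/21=0.8095\ldots$. For $\frac56\le\sigma\le\frac56+O(\varepsilon)$, monotonicity of $\nu^*$ gives $\mu_4\le\frac{17}{21}+O(\varepsilon)$. Let $\varepsilon\to0$.
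\end{proof}

We call $x\in[X,2X]$ \emph{good} if $I_x$ contains at least $H/(3\log X)$ primes.

\begin{lemma}\label{good}
Let $\xi>\mu(\theta)$. In an $H$-separated subset of $[X,2X]$, all but $O(X^{\xi-\theta})$ elements are good.
\end{lemma}

\begin{proof}
The intervals $(x+H,x+2H)$ are disjoint. So all but $O(X^\xi/H)$ of them contain a point $z\notin E(X)\cup E(2X)$. For such $z$ we have $H\le z^\theta\le2H$. Therefore $(z,z+z^\theta]\subset I_x$ and
\[
\psi(z+z^\theta)-\psi(z)\ge H/2.
\]
Since $\theta<\frac12$, this interval contains at most one $k$-th power for each $k\ge2$. Proper prime powers thus contribute $O(\log^2X)$. Each prime contributes at most $\log3X$, so $x$ is good.
\end{proof}

\section{Separation of the targets}\label{sep}

\subsection{The main lemma}
Two different targets may have nearly equal successors. We show that this happens rarely. Primality is not used here. The first step is Jarn\'ik's determinant argument \cite{Jarn}, and the separate treatment of collinear points is familiar from \cite{HS}. We bound the collinear points on average over the second target, using the fact that the slope of the line almost determines that target.

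\begin{lemma}\label{collisions}
Let $\frac13<\theta<\frac12$ and $\eta=X^{-13/6}$. Let $\cB\subset[X,2X]$ be $H$-separated, and fix $x\in\cB$. The number of triples $(x',n,n')$ with $x'\in\cB$, integers $n\in I_x$ and $n'\in I_{x'}$, and
\begin{equation}\label{close}
|t(x,n)-t(x',n')|\le\eta
\end{equation}
is $O\big(H(1+|\cB|X^{-1/3})\big)$.
\end{lemma}

\begin{proof}
On $[X,3X]$ we have
\[
w\asymp X^{3/2},\qquad w'\asymp X^{1/2},\qquad w''\asymp X^{-1/2},\qquad|\ell'|\asymp X^{-3/2}.
\]
Since $\eta=o(X^{-3/2})$, the integer $n'$ in \eqref{close} is determined by $x'$ and $n$. In particular $x'=x$ contributes $O(H)$ triples.

Let $x'\ne x$ and $D=|x-x'|$, so that $H\le D\le X$. Define $f$ on $I_x$ by
\[
\ell(x')-\ell(f(z))=\ell(x)-\ell(z).
\]
The right side is positive and $O(HX^{-3/2})$, whereas $\ell(x')-\ell(3X)\gg X^{-1/2}$. So $f$ is well defined, takes values in $[X,3X]$, and satisfies $f(z)=x'+O(H)$. From $\ell(f(z))-\ell(z)=\ell(x')-\ell(x)$ we get $|f(z)-z|\asymp D$. Differentiation gives
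\[
f'(z)=\frac{w(f(z))}{w(z)},\qquad
f''(z)=\frac{w(f(z))\big(w'(f(z))-w'(z)\big)}{w(z)^2}.
\]
It follows that, on $I_x$,
\begin{equation}\label{derivs}
|f'-1|\asymp\frac DX,\qquad|f''|\asymp\frac D{X^2},\qquad
f'=\frac{w(x')}{w(x)}+O\Big(\frac HX\Big).
\end{equation}
Condition \eqref{close} says that $|\ell(n')-\ell(f(n))|\le\eta$. With a suitable constant $C$ it implies
\[
|n'-f(n)|\le\delta:=CX^{-2/3}.
\]
Note that $\delta=o(H/X)$, because $\theta>\frac13$.

\medskip\noindent\textbf{Step 1 (Nearby solutions are collinear).}
Take three solutions $(n_i,n_i')$ belonging to the same $x'$, with $n_1<n_2<n_3$. Consider the integer
\[
\Delta=(n_2-n_1)(n_3'-n_2')-(n_3-n_2)(n_2'-n_1').
\]
Replace each $n_i'$ by $f(n_i)$ and apply the mean value theorem for divided differences. For some $z\in(n_1,n_3)$ we obtain
\begin{equation}\label{det}
\Big|\Delta-\tfrac12f''(z)(n_2-n_1)(n_3-n_2)(n_3-n_1)\Big|\le2\delta(n_3-n_1).
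\end{equation}
Put $L=c_0X^{1/3}$ with a small constant $c_0>0$. If $n_3-n_1\le L$, then $|f''|\ll1/X$ and \eqref{det} give $|\Delta|<1$. Hence $\Delta=0$.

Divide $I_x$ into $O(H/L)$ intervals of length at most $L$, called blocks. For $x'\ne x$ and a block $K$, let $m=m(x',K)$ be the number of solutions with $n\in K$. These solutions lie on one line. Trivially
\[
\sum_{x',K}\min(m,2)\ll|\cB|HX^{-1/3}.
\]
It remains to prove that
\begin{equation}\label{rich}
\sum_{x',K:\ m\ge3}(m-2)\ll H.
\end{equation}

\medskip\noindent\textbf{Step 2 (The number of solutions on one line).}
Let $m\ge3$, and write the slope of the line as $u/v$ in lowest terms, with $v\ge1$. Distinct solutions have abscissae at least $v$ apart. By the mean value theorem there is a $z\in K$ with
\begin{equation}\label{slope}
\Big|f'(z)-\frac uv\Big|\le\frac{2\delta}v.
\end{equation}
Put $k=|u-v|$. Since $\delta=o(D/X)$, the first relation in \eqref{derivs} gives
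\begin{equation}\label{kv}
\frac kv\asymp\frac DX.
\end{equation}
In particular $k\ge1$.

Apply \eqref{det} to the first solution, a middle one and the last one. Then $\Delta=0$, and both $n_2-n_1$ and $n_3-n_2$ are at least $(m-2)v/2$. Thus $(m-2)^2v^2D/X^2\ll\delta$. By \eqref{kv} this becomes
\begin{equation}\label{mbound}
(m-2)^2vk\le Y,\qquad\text{where }Y\asymp\delta X\asymp X^{1/3}.
\end{equation}

\medskip\noindent\textbf{Step 3 (Each slope occurs $O(1)$ times).}
Fix $u/v$. By \eqref{slope} and the last relation in \eqref{derivs},
\[
w(x')=\frac uv\,w(x)+O(HX^{1/2}).
\]
So $x'$ lies in an interval of length $O(H)$ depending only on $x$ and $u/v$. As $\cB$ is $H$-separated, there are $O(1)$ choices of $x'$.

For each of them, $f''$ has constant sign, and $|f''|\asymp k/(vX)$ by \eqref{derivs} and \eqref{kv}. The points $z$ satisfying \eqref{slope} therefore lie in an interval of length $O(\delta X/k)=O(L)$. This leaves $O(1)$ choices of $K$.

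Each pair $(v,k)$ comes from at most two slopes. By \eqref{mbound}, the sum in \eqref{rich} is
\[
\ll\sum_{vk\le Y}\Big(\frac Y{vk}\Big)^{1/2}\ll Y\log Y\ll H.\qedhere
\]
\end{proof}

\subsection{Passing from one scale to the next}
We now fix two exponents satisfying the following condition.

\medskip\noindent\textbf{Condition 1.}
\emph{We have $\frac13<\theta\le\frac9{20}$ and $\max\{0,\mu(\theta)-\theta\}<c<\kappa(\theta)$.}
\medskip

An \emph{$X$-family} is an $X^\theta$-separated subset of $[X,2X]$ with at least $X^c$ elements.

\begin{lemma}\label{step}
Assume Condition 1, and let $\cA$ be an $X$-family. Then there is an $X'\asymp X^g$ and an $X'$-family all of whose elements have the form $\Phi(x,p)$, with $x\in\cA$ and a prime $p\in I_x$.
\end{lemma}

\begin{proof}
Put $b=\min(c,\frac13)$. The inequality $c<\kappa(\theta)$ is equivalent to
\begin{equation}\label{gc}
gc<b+\theta.
\end{equation}
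Since $c>\mu(\theta)-\theta$, Lemma \ref{good} shows that at least half of the elements of $\cA$ are good. Let $\cB$ consist of $[X^b/2]$ good elements. There are $\gg X^bH/\log X$ pairs $(x,p)$ with $x\in\cB$ and $p\in I_x$.

Let $\rho_i$ be the number of these pairs with $i\eta\le t(x,p)<(i+1)\eta$. Summing Lemma \ref{collisions} over $x\in\cB$ gives
\[
\sum_i\rho_i^2\ll X^bH.
\]
By the Cauchy--Schwarz inequality, $\rho_i\ne0$ for $\gg X^{b+\theta}/\log^2X$ indices $i$. At least half of them have the same parity. Choosing one pair for each of these, we obtain $\gg X^{b+\theta}/\log^2X$ values $t(x,p)$ that are $\eta$-separated.

All these values satisfy $t(x,p)\asymp HX^{-3/2}=X^{-g/2}$. Hence
\[
\Phi(x,p)=(e^{t(x,p)}-1)^{-2}\asymp X^g.
\]
So a positive proportion of the numbers $\Phi(x,p)$ lie in one interval $[X',2X']$ with $X'\asymp X^g$. By \eqref{gc}, there are at least $(X')^c$ of them. On this interval $|\ell'|\asymp X^{-3g/2}$, so their mutual distances are
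\[
\gg\eta X^{3g/2}=X^{g\theta}\,X^{g^2/2-13/6}.
\]
This exceeds $(X')^\theta$, because $g^2\ge4.41>13/3$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{mainRH}}\label{proofs}

\subsection{An infinite chain of primes}
\begin{lemma}\label{chain}
Assume Condition 1. For every sufficiently large real $x_0$ there are primes $p_0,p_1,\dots$ with
\[
\sum_{j\ge0}\ell(p_j)=\ell(x_0),\qquad p_0\ge2x_0,\qquad p_{j+1}\ge2p_j,\qquad
\log p_j\gg g^j\log x_0.
\]
The implied constant does not depend on $x_0$ or $j$.
\end{lemma}

\begin{proof}
For a prime $p\in[2x_0,\frac52x_0]$ we have, as $x_0\to\infty$,
\[
\Phi(x_0,p)=(1+o(1))\,x_0\big(1-\sqrt{x_0/p}\,\big)^{-2}.
\]
The last factor lies between $7.4$ and $11.7$. So these numbers lie in $[X_1,2X_1]$ with $X_1=7x_0$. There are $\gg x_0/\log x_0$ of them, and their mutual distances are $\gg1$. They therefore contain an $X_1^\theta$-separated subset with $\gg X_1^{1-\theta}/\log X_1$ elements. As $c<\frac12<1-\theta$, this is an $X_1$-family $\cA_1$.

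Repeated use of Lemma \ref{step} gives $X_j$-families $\cA_j$ with
\[
X_{j+1}\ge c_1X_j^g\ge X_j^2,
\]
where $0<c_1\le1$ is a constant. Each $\cA_j$ is finite and non-empty, and each element of $\cA_{j+1}$ comes from an element of $\cA_j$. By K\H{o}nig's lemma there are $x_j\in\cA_j$ for $j\ge1$, and primes $p_j$ for $j\ge0$, with
\[
x_{j+1}=\Phi(x_j,p_j)\qquad(j\ge0).
\]
Here $p_0\in[2x_0,\frac52x_0]$, and $X_j<p_j\le3X_j$ for $j\ge1$. In particular $p_{j+1}\ge2p_j$. Moreover,
\[
\sum_{j<J}\ell(p_j)=\ell(x_0)-\ell(x_J)\longrightarrow\ell(x_0)\qquad(J\to\infty).
\]
Finally, put $c_2=c_1^{1/(g-1)}$. Then $c_2X_{j+1}\ge(c_2X_j)^g$, so
\[
\log p_j\ge g^{j-1}\log(c_2X_1)\gg g^j\log x_0\qquad(j\ge1).
\]
For $j=0$ the required bound is trivial.
\end{proof}

In the next two subsections we assume Condition 1 and put $\beta=\log2/\log g$.

\subsection{Case 1: density one}
Let $r$ be a large prime and $x_0=(r-1)^2$, so that $\ell(x_0)=\log\frac r{r-1}$. Take the primes $p_j$ of Lemma \ref{chain}. They satisfy $p_j\ge2(r-1)^2>r^2$. Apply Lemma \ref{count} with $Q=r$. The resulting system $\cP\neq\PP$ has $a=1$.

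Below $r$ the system agrees with $\PP$, so $N_\cP(x)=[x]$ for $x<r$.

Let $x\ge r$. If $J=J(x)\ge1$, then $g^{J-1}\log r\ll\log p_{J-1}\le2\log x$. In every case, therefore,
\[
2^J=(g^J)^\beta\ll\Big(\frac{\log x}{\log r}\Big)^\beta.
\]
Since $p_J>x^2$ and $p_{j+1}\ge2p_j$, we also have $x\sum_{j\ge J}p_j^{-1/2}\le4$. Lemma \ref{count} now gives
\[
|N_\cP(x)-[x]|\ll\Big(\frac{\log x}{\log r}\Big)^\beta,
\]
with a constant independent of $r$. Taking $r$ large in terms of $\varepsilon$ proves assertion (i).

\subsection{Case 2: arbitrary density}
Given $a>0$, choose a squarefree $Q$ with $\varphi(Q)/Q<a$. Define $y_0$ by $\ell(y_0)=\log(aQ/\varphi(Q))$. Let $r_0$ be the least prime greater than $\max(y_0,Q)$. For $i\ge1$ put $y_i=\Phi(y_{i-1},r_{i-1})$, and let $r_i$ be the least prime greater than $\max(y_i,r_{i-1})$. Then
\[
\ell(r_0)+\dots+\ell(r_{i-1})+\ell(y_i)=\ell(y_0).
\]

The series $\sum_p\ell(p)$ diverges, so the increasing sequence $(r_i)$ omits infinitely many primes. Hence $y_i>r_{i-1}$ for infinitely many $i$. Fix such an $i$, large enough for Lemma \ref{chain} to apply with $x_0=y_i$.

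Apply Lemma \ref{count} to the increasing sequence
\[
r_0,\dots,r_{i-1},p_0,p_1,\dots
\]
The resulting system has density exactly $a$. As in Case 1, for large $x$ the first error term is $O_a((\log x)^\beta)$ and the second is $O_a(1)$. This proves assertion (ii).

\subsection{Choice of the parameters}
For Theorem \ref{main} take $\theta=\frac49$ and $c=\frac{11}{30}$. Then $g=\frac{19}9$ and $\kappa(\theta)=\min\{\frac25,\frac7{19}\}=\frac7{19}$. By Lemma \ref{mu},
\[
\mu(\theta)-\theta\le\frac{17}{21}-\frac49=\frac{23}{63}<\frac{11}{30}<\frac7{19}.
\]
So Condition 1 holds, and Theorem \ref{main} follows.

For Theorem \ref{mainRH} put $\theta_0=(7-\sqrt{17})/8=0.3596\ldots$ and let $\theta_0<\theta\le\frac25$. In this range $\kappa(\theta)=\theta/(2-2\theta)$ and $4\theta^2-7\theta+2<0$. Under the Riemann hypothesis Lemma \ref{mu} gives
\[
\mu(\theta)-\theta\le1-2\theta<\frac\theta{2-2\theta}=\kappa(\theta).
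\]
So Condition 1 holds for a suitable $c$. As $\theta$ decreases to $\theta_0$, the number $g$ increases to $(5+\sqrt{17})/4$. The bounds obtained remain true with any larger exponent; in (i) this is because the error vanishes for $x<r$. This proves Theorem \ref{mainRH}.

\section{Possible improvements that were not used}\label{unused}
This section contains suggestions only, and nothing above depends on it.

\subsection{Sieve methods}
Lemma \ref{step} needs only a lower bound for the number of primes in most of the intervals $I_x$, whereas Lemma \ref{GTlemma} is designed for an asymptotic formula. For $\theta=0.45$, J\"arviniemi \cite{Jarv} obtains a lower bound with only $O(X^{0.18+\varepsilon})$ exceptional intervals. Our argument tolerates about $X^{0.37}$. A version of his theorem for shorter intervals should therefore lower the exponent in Theorem \ref{main}.

\subsection{The exponent $1/3$}
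The second entry in the definition of $\kappa(\theta)$ comes from allowing two solutions in every block in Lemma \ref{collisions}. If that loss were removed, $\kappa(\frac49)$ would rise from $\frac7{19}$ to $\frac25$. This would not affect Theorem \ref{mainRH}.

\subsection{The optimal exponent}
The greedy step has $g<3$ for every $\theta>0$. So even perfect information on prime gaps would not take the present argument below $\log2/\log3=0.6309\ldots$. We prove no lower bound for \eqref{err}. In particular, we do not decide whether $N_\cP(x)=x+O(1)$ forces $\cP=\PP$.

\end{document}
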